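# A short proof of the multiplicity bound $2k-3$ for fixed membranes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that, for $k\ge3$, the $k$-th Dirichlet eigenvalue of a plane domain has multiplicity at most $2k-3$. The domain may have any number of holes. The proof also gives the stronger form of the bound, in which $k$ is replaced by the maximal number of nodal domains.

## 1. Introduction and statement of the result

Consider a bounded connected open set $D\subset\mathbb R^2$ with smooth boundary, and the eigenvalues $\lambda_1<\lambda_2\le\lambda_3\le\dots$ of
$$-\Delta u=\lambda u\ \text{ in }D,\qquad u=0\ \text{ on }\partial D. \tag{1.1}$$
We write $U(\lambda)$ for the real eigenspace and $m(\lambda)$ for its dimension.

Bounds for $m(\lambda_k)$ that depend only on $k$ go back to Cheng [7] and Besson [5]. Nadirashvili [12] obtained $2k-1$ for plane domains. On the sphere, M. and T. Hoffmann-Ostenhof and Nadirashvili [10] obtained $2k-3$ for $k\ge3$. The following result was stated by T. Hoffmann-Ostenhof, Michor and Nadirashvili [11].

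**Theorem A.** *For the problem (1.1) and every $k\ge3$,*
$$m(\lambda_k)\le 2k-3 .$$

Their proof follows nodal patterns along $\partial D$. Berdnikov [3] found a gap in it for domains with holes, and the memoir of Bérard and Helffer [2] gives a detailed proof for simply connected domains. Recently Chen, Long and Zhang [6] proved the sharp bound $m(\lambda_k)\le k$, $k\ge3$, for all bounded plane domains. We do not reprove that bound.

The shortest earlier route to Theorem A known to us combines [10] with Section 2 of [6]. There the membrane is approximated, in the norm resolvent sense, by Schrödinger operators on the sphere. Approximation may split the eigenvalue, so its multiplicity is then restored by a transversal family of perturbations, a Schur complement and Brouwer's fixed point theorem.

Here nothing has to be restored. We approximate the eigenfunctions, by solving one coercive linear equation on the sphere, and we never consider the spectrum of the approximating operator. Nodal lines at $\partial D$ play no role either. We obtain the stronger Theorem B of [11], recalled in 2.1, for which we know no earlier complete proof when $D$ has holes.

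### 1.2. Remarks

The idea of passing to Schrödinger operators on the sphere is taken from [6], and replacing a Dirichlet condition by a large potential is classical. The rotation argument in 2.5 goes back to Besson [5]. Its combination with a topological obstruction, as in 3.6, is the method of [12] and [10]; see also [3] and [11]. What we add is 3.2–3.5, which shows that this method tolerates an error supported away from the boundary. None of the multiplicity bounds quoted above is used.

The proof also covers $-\operatorname{div}(A\nabla u)+Pu=\lambda u$, with $A$ symmetric and positive definite and $A,P$ smooth on $\overline D$. Put $\kappa=\sqrt{\det A}$ and extend the metric $g=\kappa A^{-1}$ to the sphere. Then $\sqrt\kappa\,u$ solves an equation of the form (2.1) below for the Laplacian of $g$, and the proof applies in isothermal coordinates.

Section 2 contains Theorem B and the argument at a single point, which already gives $2k-2$. Section 3 removes the last dimension.

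## 2. Preliminaries and the bound $m(\lambda_k)\le 2k-2$

### 2.1. Nodal domains

The *nodal domains* of a continuous real function $v$ are the components of $\{v\ne0\}$. Their number is denoted by $\mu(v)$.

**Courant's nodal theorem** [8, Ch. VI, §6]. *If $0\ne u\in U(\lambda_k)$, then $\mu(u)\le k$.*

Theorem A is therefore a consequence of the next statement.

**Theorem B.** *Let $l\ge2$. If every nonzero element of a subspace $U\subset U(\lambda)$ has at most $l$ nodal domains, then $\dim U\le\max\{3,2l-3\}$.*

The case $l=2$ follows from the case $l=3$. So we assume from now on that
$$n:=l-1\ge2,$$
and we have to show that $\dim U<2n$.

### 2.2. Notation

We regard $D$ as a subset of the Riemann sphere $S^2$, and from now on $\Delta$ is the Laplacian of the round metric. By conformal covariance the elements of $U$ satisfy
$$-\Delta u=Vu\ \text{ in }D,\qquad u\in H^1_0(D), \tag{2.1}$$
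for a real function $V\in C^\infty(S^2)$.

Given a holomorphic coordinate $z$ near $x\in S^2$ and a smooth real function $v$, put $\partial=\partial/\partial z$ and
$$J^p_xv=\bigl(v(x),\partial v(x),\dots,\partial^pv(x)\bigr)\in\mathbb R\times\mathbb C^p\cong\mathbb R^{2p+1}.$$
By the chain rule, another holomorphic coordinate changes $J_x^p$ by an invertible linear map of $\mathbb R^{2p+1}$. Moreover, if $J_x^{p-1}v=0$, then $\partial^pv(x)\,(dz)^p$ does not depend on the coordinate.

**2.3. Proposition** [1], [4]. *Let $v\not\equiv0$ be a real solution of $\Delta v=Qv$, with $Q$ smooth, on a connected open subset of $S^2$. Then $v$ vanishes to a finite order $j\ge0$ at each point $x$, and in a holomorphic coordinate centred at $x$,*
$$v=\operatorname{Re}(cz^j)+O(|z|^{j+1}),\qquad \operatorname{Re}(cz^j)\not\equiv0. \tag{2.2}$$

Finiteness of the order is the strong unique continuation theorem. Formula (2.2) then follows because the equation forces the lowest Taylor term to be harmonic.

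In particular, $J^p_xv=0$ if and only if $j>p$. For $j\ge1$ we also have $\partial v=\frac j2cz^{j-1}+O(|z|^j)$, so the common zeros of $v$ and $dv$ are isolated.

Suppose that (2.2) holds with $j\ge1$, and write $c=|c|e^{-ij\alpha}$. For small $r_0$, the function $v$ has sign $(-1)^a$ on the segment
$$\sigma_a(\alpha)=\{re^{i(\alpha+a\pi/j)}:0<r\le r_0\},\qquad a\in\mathbb Z/2j\mathbb Z .$$

**2.4. Lemma.** *Let $v$ be continuous on an open subset of $S^2$ and satisfy (2.2) at $x$ with $j\ge1$. Then the segments $\sigma_a(\alpha)$ lie in at least $j+1$ different nodal domains.*

*Proof.* List the nodal domains containing the segments, in cyclic order. This gives a cyclic word of length $2j$ with two properties:

1. Neighbouring letters are different.
2. No two different letters alternate as $\dots\Omega\dots\Omega'\dots\Omega\dots\Omega'\dots$.

The first holds because the signs alternate. For the second, join two segments lying in $\Omega$ by a simple arc in $\Omega$ that meets them only at its ends. Continue along the segments to $x$. The resulting Jordan curve lies in $\Omega\cup\{x\}$ and separates the two sectors that the segments form near $x$. So $\Omega'$ cannot meet both sectors near $x$.

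A cyclic word of length $L\ge2$ with these properties has at least $L/2+1$ different letters (compare [9]). This is clear if no letter is repeated. Otherwise, cut the word just before each of two occurrences of one letter. We get two cyclic words with both properties, of lengths $L_1,L_2\ge2$ with $L_1+L_2=L$. By the second property they have only that letter in common. By induction there are at least
$$(L_1/2+1)+(L_2/2+1)-1=L/2+1$$
letters. ∎

**2.5. Lemma.** *Let $E$ be a linear space of continuous real functions on an open set $G\subset S^2$. Suppose that near $x\in G$ they are smooth and solve a common equation $\Delta v=Qv$, with $Q$ smooth. Assume that for each $0\ne v\in E$:*

* *$v$ does not vanish identically near $x$;*
* *at most $n+1$ nodal domains of $v$ have $x$ in their closure.*

*Then $J^n_x$ is injective on $E$, and $E_x:=E\cap\ker J^{n-1}_x$ has dimension at most $1$.*

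*Proof.* By 2.3 and 2.4, no nonzero $v\in E$ has order greater than $n$ at $x$. This is the first assertion. It shows that the coefficient $c$ in $v=\operatorname{Re}(cz^n)+O(|z|^{n+1})$ defines an injective real linear map $E_x\to\mathbb C$.

Suppose that this map is onto. Let $v_\alpha\in E_x$ be the function with $c=e^{-in\alpha}$, where $\alpha\in\mathbb R$. It depends continuously on $\alpha$, and the remainder term is uniform in $\alpha$. So one radius $r_0$ serves for all the segments $\sigma_a(\alpha)$.

For $a,b\in\mathbb Z/2n\mathbb Z$, write $a\sim_\alpha b$ if $\sigma_a(\alpha)$ and $\sigma_b(\alpha)$ lie in the same nodal domain of $v_\alpha$. By 2.4 and the hypothesis, this relation has exactly $n+1$ classes.

If $a\sim_\alpha b$, the outer ends of the two segments are joined by a path on which $v_\alpha\ne0$. For $\beta$ close to $\alpha$, the function $v_\beta$ has no zero in a fixed neighbourhood of this path, so $a\sim_\beta b$. Both relations have $n+1$ classes, hence they coincide. Thus $\sim_\alpha$ is independent of $\alpha$.

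Now $v_{\alpha+\pi/n}=-v_\alpha$ and $\sigma_a(\alpha+\pi/n)=\sigma_{a+1}(\alpha)$. The relation is therefore invariant under $a\mapsto a+1$, and all its classes have the same size. So $n+1$ divides $2n$, which is impossible for $n\ge2$. ∎

### 2.6. The bound $2l-2$

Lemma 2.5 applies to $E=U$ at every $x\in D$. Since $J_x^{n-1}$ takes values in $\mathbb R^{2n-1}$, we get $\dim U\le2n=2l-2$. In particular, $m(\lambda_k)\le 2k-2$ for $k\ge3$.

## 3. Proof of Theorem B

### 3.1. Outline

In view of 2.6, it remains to exclude $\dim U=2n$, which we assume throughout this section.

Each $x\in D$ then determines a line in $U$, namely the kernel of $J^{n-1}_x$. The leading Taylor term of a function on this line singles out directions at $x$. If we had such directions at all points of $S^2$, we would contradict the hairy ball theorem.

To obtain them, we replace each $u\in U$ by a smooth function $u_t$ on $S^2$ that depends linearly on $u$. Near $S^2\setminus D$ the functions $u_t$ solve a common equation, and Lemma 2.5 applies to them directly. On the remaining compact part of $D$ they are close to the functions $u$, and the conclusion of Lemma 2.5 persists because it is an open condition.

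### 3.2. The functions $u_t$

Choose $\rho,W\in C^\infty(S^2)$ such that $\rho>0$ in $D$ and $W=0$ on $\overline D$, while $\rho<0<W$ outside $\overline D$. Put $M=1+\max|V|$ and $\|f\|^2=\int_{S^2}(|df|^2+f^2)$.

By the Hölder and Sobolev inequalities, every measurable $B\subset S^2$ satisfies
$$\int_Bf^2\le|B|^{1/2}\|f\|_{L^4}^2\le C|B|^{1/2}\|f\|^2 .$$
Fix $\delta>0$, with $3\delta<\max\rho$, so small that the band $B=\{|\rho|<3\delta\}$ satisfies $MC|B|^{1/2}\le\frac12$. Take a smooth function $0\le\eta\le1$ with $\eta=0$ on $\{\rho\le2\delta\}$ and $\eta=1$ on $\{\rho\ge3\delta\}$. Let
$$L_t=-\Delta-V+M\eta+tW,$$
and let $q_t$ be its bilinear form on $H^1(S^2)$.

We consider only large $t$. The potential of $L_t$ is then at least $1$ outside $B$, and at least $1-M$ everywhere. Hence
$$q_t(f,f)\ge\|f\|^2-M\int_Bf^2\ge\tfrac12\|f\|^2. \tag{3.1}$$

For $u\in U$, the function $\eta u$, extended by zero, is smooth on $S^2$. By (3.1) and elliptic regularity there is a unique $u_t\in C^\infty(S^2)$ with
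$$L_tu_t=M\eta u. \tag{3.2}$$
It depends linearly on $u$, and
$$\Delta u_t=(tW-V)u_t\quad\text{on }\{\rho<2\delta\}. \tag{3.3}$$

**3.3. Lemma.** *As $t\to\infty$, $u_t\to u$ with all derivatives on compact subsets of $D$, uniformly for $u$ in the unit sphere of $U$.*

*Proof.* Since $U$ is finite-dimensional, it suffices to treat one $u$. From
$$\tfrac12\|u_t\|^2\le q_t(u_t,u_t)=\int M\eta uu_t\le M\|u\|_{L^2}\|u_t\|$$
we see that $\|u_t\|$ and $q_t(u_t,u_t)$ are bounded, and hence so is $t\int Wu_t^2$.

Every sequence $t\to\infty$ therefore has a subsequence along which $u_t$ converges to some $w$, weakly in $H^1$ and strongly in $L^2$. This limit vanishes outside $\overline D$. Since $\partial D$ is smooth, $w\in H^1_0(D)$.

In $D$, the operator $L_t$ equals $L=-\Delta-V+M\eta$, which does not depend on $t$. By (2.1) and (3.2), $L(u_t-u)=0$ in $D$. Thus $w-u\in H^1_0(D)$ solves $L(w-u)=0$, and (3.1) gives $w=u$.

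So $u_t\to u$ in $L^2(D)$. Interior elliptic estimates for $L(u_t-u)=0$ finish the proof. ∎

Put $N=\{\rho<\delta\}$. This is an open neighbourhood of $S^2\setminus D$.

**3.4. Lemma.** *For all sufficiently large $t$ and all $0\ne u\in U$, at most $l$ nodal domains of $u_t$ meet $N$, and $u_t$ does not vanish identically on any nonempty open subset of $N$.*

*Proof.* Otherwise there are $t_j\to\infty$ and unit vectors $u^j\in U$ such that the conclusion fails for $v_j=(u^j)_{t_j}$. Passing to a subsequence, we may assume $u^j\to u\ne0$. By 3.3, $v_j\to u$ in $C^1$ on compact subsets of $D$.

By 2.3, the zero set of $u$ in $D$ consists of a smooth one-dimensional submanifold, on which $du\neq0$, and a countable set of points. Apply Sard's theorem to $\rho$ and to its restriction to this submanifold. We obtain $s\in(\delta,2\delta)$ such that $\Gamma=\{\rho=s\}$ is a finite union of smooth circles in $D$, and $u|_\Gamma$ has only simple zeros. For large $j$, the function $v_j|_\Gamma$ has exactly one zero near each of these, and no others.

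*Every nodal domain $\Omega$ of $v_j$ that meets $N$ also meets $\Gamma$.* If not, then $\Omega\subset\{\rho<s\}$, so $\eta=0$ on $\Omega$. The function $f=v_j1_\Omega$ is nonzero and Lipschitz, with $df=1_\Omega\,dv_j$ almost everywhere. Hence
$$q_{t_j}(f,f)=q_{t_j}(v_j,f)=\int M\eta u^jf=0,$$
contrary to (3.1).

*For large $j$, at most $l$ nodal domains of $v_j$ meet $\Gamma$.* Mark one point in each of the finitely many components of $\Gamma\cap\{u\ne0\}$. In each nodal domain of $u$, join the marked points it contains by paths. This produces at most $l$ compact connected subsets of $D$, which together contain all the marked points and on which $u$ has no zero. For large $j$, each of these sets lies in a single nodal domain of $v_j$. Also, every component of $\Gamma\cap\{v_j\ne0\}$ contains a marked point. The claim follows.

Finally, suppose that $v_j$ vanishes on a nonempty open subset of $N$. By (3.3) and 2.3, it vanishes on a component of $\{\rho<s\}$. The boundary of this component contains a circle of $\Gamma$, whereas $v_j|_\Gamma$ has finitely many zeros for large $j$.

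So both conclusions hold for $v_j$ when $j$ is large, a contradiction. ∎

**3.5. Lemma.** *For sufficiently large $t$ and every $x\in S^2$, the linear maps*
$$u\mapsto J_x^{n-1}u_t\in\mathbb R^{2n-1}\qquad\text{and}\qquad u\mapsto J_x^nu_t\in\mathbb R^{2n+1}$$
*on the $2n$-dimensional space $U$ both have maximal rank.*

*Proof.* Let $x\in N$. By 3.4 the map $u\mapsto u_t$ is injective. By (3.3) and 3.4, its image satisfies the hypotheses of Lemma 2.5 at $x$, with $G=S^2$. That lemma gives the assertion.

The rest of the sphere is the compact set $K=\{\rho\ge\delta\}\subset D$, on which we use the coordinate of the plane. By Lemma 2.5 applied to $U$, the maps $u\mapsto J^{n-1}_xu$ and $u\mapsto J^n_xu$ have maximal rank for every $x\in K$. Maximal rank is an open condition and $K$ is compact. So by 3.3, for all large $t$, the same holds throughout $K$ with $u_t$ in place of $u$. ∎

### 3.6. Proof of Theorem B

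Fix $t$ as in 3.5. The kernels of the maps $u\mapsto J^{n-1}_xu_t$ form a real line bundle over $S^2$. Since $S^2$ is simply connected, this bundle has a continuous nowhere vanishing section $x\mapsto u^x\in U$. For $\xi\in T_xS^2$, put
$$\omega_x(\xi)=\bigl(\partial^n(u^x)_t\bigr)(x)\cdot dz(\xi)^n ,$$
where $u^x$ is held fixed in the differentiation.

By 2.2, $\omega_x$ is independent of the coordinate, and it depends continuously on $x$. Its coefficient is never zero, because $u\mapsto J^n_xu_t$ is injective. Consequently
$$\{(x,\xi)\in TS^2:\ \omega_x(\xi)=1\}$$
is an $n$-sheeted covering of $S^2$. This covering has a continuous section, again because $S^2$ is simply connected. Such a section is a tangent vector field on $S^2$ without zeros, which does not exist.

Hence $\dim U\le 2n-1=2l-3$. This proves Theorem B, and with it Theorem A. ∎

### 3.7. Remark

Theorem B remains true for every bounded domain, with the boundary condition read as $u\in H^1_0(D)$. Only 3.2 and 3.3 need a change.

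Take $\rho$ smooth, positive in $D$ and zero elsewhere. Use $B=\{0<\rho<3\delta\}$, whose area again tends to $0$ with $\delta$. Replace $tW$ by $W_t=c_th_t$, where $h_t\ge0$ is smooth and vanishes exactly on $K_t=\{\rho\ge1/t\}$. Choose the constant $c_t$ so large that $W_t\ge M$ outside $D$. Then (3.1) holds as before, and the same estimate holds for the form of $L$ on $H^1_0(D)$.

Enlarge $c_t$ until every $f$ with $\|f\|^2+\int W_tf^2\le1$ lies within $L^2$-distance $1/t$ of the set
$$\{f_0:\ \|f_0\|\le1,\ f_0=0\text{ outside }K_t\}\subset H^1_0(D).$$
This is possible by Rellich's theorem, because for fixed $t$ and $c_t\to\infty$ every $L^2$-limit of such functions $f$ belongs to that set. The limit $w$ in 3.3 then lies in $H^1_0(D)$. Since $W_t$ vanishes on any given compact subset of $D$ for large $t$, the rest of the proof applies unchanged.
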